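\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\sM}{\mathscr M}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\HH}{\mathsf H}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DAct}{\mathbf{DA}_{\mathsf{ct}}}
\newcommand{\DN}{\mathbf{DN}}
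\newcommand{\HM}{\mathbf{HM}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Dbc}{\mathrm D^{\mathrm b}_{\mathrm c}}
\newcommand{\pH}{{}^pH}
\newcommand{\rat}{\mathsf{rat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Perverse motives with arbitrary coefficients]{The four operations on perverse motives with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field and $\Lambda$ a commutative ring. Following Ivorra and Morel, one attaches to a quasi-projective $k$-variety $X$ a universal abelian category $\sM(X,\Lambda)$ of perverse motives. We show that the categories $\Db(\sM(X,\Lambda))$ carry the four operations of Grothendieck, with no assumption on $k$ or on $\Lambda$. The proof does not use nearby cycles, duality or tensor products, and it applies to every realization that satisfies Artin's vanishing theorem.

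In characteristic zero, we deduce that $\Db(\sM(X,\Z))$ is the category of geometric Nori motives of Ruimy and Tubach, and that every integral perverse motive is a quotient of a torsion-free one. This settles a question left open in their work. For $k\subset\CC$ and $\Lambda$ Noetherian, we prove that the four operations extend to six, compatibly with the Betti realization, if and only if $\Lambda$ is regular.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be a field and $\Lambda$ a commutative ring. Throughout, a variety is a quasi-projective $k$-scheme.

Taking the perverse cohomology of the realizations of a constructible \'etale motive on a variety $X$ defines a homological functor. It factors through a universal abelian category $\sM(X,\Lambda)$, whose objects are called perverse motives. When $k$ has characteristic zero and $\Lambda=\Q$, Ivorra and Morel \cite[Theorem 5.1]{IM} have equipped the derived categories $\Db(\sM(X,\Lambda))$ with the four operations. In this paper we remove both hypotheses. Over subfields of $\CC$, we also determine the Noetherian rings for which the two remaining operations exist.

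\subsubsection*{Some earlier works}

The rational theory in characteristic zero has been developed considerably since \cite{IM}. Terenzi \cite{Te} added the tensor product and the internal Hom. Tubach \cite{Tu} lifted the formalism to $\infty$-categories and constructed a realization of \'etale motives in it. Jacobsen and Terenzi \cite{JT} compared it with Ayoub's Tannakian construction, and Pham \cite{Ph} compared its various nearby cycles functors.

The proof in \cite{IM} uses unipotent nearby cycles to construct the inverse image by a closed immersion, and the $t$-exactness of Verdier duality to construct the left adjoint of a smooth inverse image. As Ruimy and Tubach point out in \cite{RT2}, both tools are problematic over $\Z$. They take another road in characteristic zero, and define categories $\DN(X)$ of geometric integral Nori motives as modules over an algebra in \'etale motives. These have the six operations, an ordinary $t$-structure and a perverse $t$-structure. Ruimy and Tubach prove that $\DN(X)$ is the derived category of its ordinary heart. For the perverse heart they obtain the same conclusion assuming that it has enough torsion-free objects, and they leave this assumption open. Thus the integral form of the theorem of Ivorra and Morel was missing, even over $\CC$.

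\subsubsection*{Content of this paper}

Let $R:\cC\to\cD$ be a morphism between two formalisms of the four operations. Suppose that $\cD$ has $t$-structures for which smooth inverse images (suitably shifted) and Tate twists are $t$-exact, and for which Artin's vanishing theorem holds. Let
\[\cC(X)\xrightarrow{\ h\ }\sM(X)\xrightarrow{\ \rat\ }\cD(X)^\heartsuit\]
be the universal factorization of $\pH^0\circ R$. Our main result, Theorem~\ref{theo:main}, says that over a perfect field the categories $\Db(\sM(X))$ again have the four operations, as $\infty$-categories and compatibly with $\cD$. It follows that \emph{the categories $\Db(\sM(X,\Lambda))$ have the four operations for every field $k$ and every ring $\Lambda$} (Corollary~\ref{coro:main}).

Only $t$-exact functors lift to $\sM$ by the universal property. We therefore resolve the other functors by finite complexes of $t$-exact ones (Section~\ref{sec:res}). The basic $t$-exact functor is the cohomology of the affine line relative to a point. Its exactness is an instance of the mechanism behind Beilinson's basic lemma \cite[3.3]{Be}. We combine it with translations on affine space and a stratification to resolve the inverse image by any closed subscheme of $\A^n$, however singular. This replaces the vanishing cycles of \cite{Be,IM}. In Section~\ref{sec:inverse} we construct all inverse images by embedding varieties into smooth ones, as one does for $D$-modules. Our treatment of the projection $\A^1_Y\to Y$ is a variant of that of \cite[\S5.2]{IM}; see also Nori's \cite{No}.

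In Section~\ref{sec:six}, the field $k$ has characteristic zero. We prove that
\[\Db(\sM(X,\Z))\simeq\DN(X),\]
that $\sM(X,\Z)$ is the perverse heart of $\DN(X)$, and that it has enough torsion-free objects (Theorem~\ref{theo:integral}). For $k\subset\CC$ and $\Lambda$ Noetherian, we construct a realization of \'etale motives in $\Db(\sM(X,\Lambda))$, and we show that \emph{the six operations exist exactly when $\Lambda$ is regular} (Theorem~\ref{theo:six}). We do not construct the tensor product in positive characteristic.

\section{Categorical preliminaries}

We use $\infty$-categories and cohomological indexing. Functors between stable $\infty$-categories are always assumed to preserve fiber sequences, and the word \emph{exact} is reserved for abelian categories. We write $\cof$ for cofibers and $\map$ for mapping spectra.

\subsection{Universal factorizations}

Let $\cS$ be a small stable $\infty$-category and $H:\cS\to\sB$ a homological functor. It extends to an exact functor on the abelian category of finitely presented modules over the homotopy category of $\cS$. Dividing by the kernel of this extension gives the \emph{universal factorization}
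\[\cS\xrightarrow{\ h\ }\sA\xrightarrow{\ r\ }\sB,\]
with $h$ homological and $r$ faithful and exact \cite[\S1]{IM}. A finitely presented module is the image of a morphism between representable ones, so $(\sA,h)$ depends only on the class of morphisms killed by $H$. The following properties are immediate from the construction.
\begin{itemize}
\item[\textbf{U1}] A homological functor that kills these morphisms is of the form $E\circ h$ with $E$ exact. The functor $E\mapsto E\circ h$ is fully faithful on exact functors.
\item[\textbf{U2}] Every object of $\sA$ is a quotient of some $h(M)$. Every subobject of $h(M)$ is the image of $h(u)$ for some $u:M'\to M$.
\end{itemize}

\begin{lemm}\label{lemm:recognition}
Let $r:\sA\to\sB$ be a faithful exact functor, and let $(A_\alpha)$ be objects of $\sA$ such that every object is a quotient of one of them. Assume that every subobject of $r(A_\alpha)$ comes from a subobject of $A_\alpha$. Then $r$ is fully faithful, and its essential image consists of the subquotients of the $r(A_\alpha)$.
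\end{lemm}

\begin{proof}
The assumption passes to quotients, so it holds for all objects of $\sA$. This gives the essential image. The graph of a morphism $rA\to rB$ comes from a subobject of $A\oplus B$, which projects isomorphically onto $A$ because $r$ is conservative. Hence $r$ is full.
\end{proof}

\subsection{Derived categories}\label{subsec:derived}

Let $\sA$ be a small abelian category and $\cE$ a stable $\infty$-category. By \cite[Corollary 7.4.12]{BCKW}, restriction identifies functors $\Db(\sA)\to\cE$ with functors $\sA\to\cE$ that take short exact sequences to fiber sequences. If $\cE$ has a $t$-structure, an exact functor $\sA\to\cE^\heartsuit$ therefore extends to a $t$-exact functor $\Db(\sA)\to\cE$, coherently in diagrams. The extension is conservative if the given functor is faithful.

Suppose that $\sA$ is a Serre subcategory of $\cE^\heartsuit$. Then the extension is fully faithful as soon as every morphism $A\to B[n]$, with $A,B\in\sA$ and $n\geq1$, vanishes after composition with some epimorphism $A'\to A$ of $\sA$ (see \cite[3.1.16]{BBD} and \cite[Lemma 1.4]{Be}).

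\subsection{Extension of scalars}

If $\cS$ is $\Z$-linear, we denote by $\cS\otimes\Lambda$ the thick subcategory of $\Mod_\Lambda(\Ind\cS)$ generated by the objects $M\otimes\Lambda$ with $M\in\cS$. Tensor products are derived, and are taken over $\Z$ unless otherwise indicated. This construction preserves adjunctions and fiber sequences of $\Z$-linear functors.

\section{Perverse motives}

\subsection{Definition}

We call \emph{formalism} a contravariant functor $X\mapsto\cC(X)$, $f\mapsto f^*$, from varieties to stable $\infty$-categories whose homotopy categories form a stable homotopical $2$-functor \cite[D\'efinition 1.4.1]{Ay07}. Writing $p:\A^1_X\to X$ for the projection and $s$ for the zero section, this means the following.
\begin{enumerate}
\item $\cC(\varnothing)=0$.
\item Each $f^*$ has a right adjoint $f_*$, which is fully faithful if $f$ is an immersion.
\item For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$, which commutes with base change.
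\item The restrictions to a closed subscheme and to its complement are jointly conservative.
\item $p^*$ is fully faithful.
\item The Tate twist $(1):=p_\sharp s_*[-2]$ is an equivalence.
\end{enumerate}
By \cite[Scholie 1.4.2]{Ay07}, one then has the four operations $f^*,f_*,f_!,f^!$ with their usual properties. In particular $p_\sharp\simeq p_!(1)[2]$.

A \emph{morphism of formalisms} is a natural transformation for which the exchange morphisms with all $f_*$ and all $f_\sharp$ are invertible. Such a morphism also commutes with $f_!$ and $f^!$, by \cite[Th\'eor\`eme 3.4]{Ay10} and the localization sequence (see \cite[\S5.3]{IM}).

\begin{defi}\label{defi:realization}
A \emph{perverse realization} is a morphism of formalisms $R:\cC\to\cD$, with each $\cC(X)$ small, together with a $t$-structure on each $\cD(X)$ such that:
\begin{itemize}
\item[\textbf{P1}] the Tate twist is $t$-exact, and so is $f^*[d]$ for $f$ smooth of relative dimension $d$;
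\item[\textbf{P2}] if $f$ is affine, then $f_*$ is right $t$-exact and $f_!$ is left $t$-exact.
\end{itemize}
The category of perverse motives on $X$ is defined by the universal factorization of $\pH^0\circ R$:
\[\cC(X)\xrightarrow{\ h\ }\sM(X)\xrightarrow{\ \rat\ }\cD(X)^\heartsuit.\]
\end{defi}

The $t$-structures are not assumed to be bounded.

\subsection{\'Etale motives}

Let $\DA(X,\Lambda)$ be the $\infty$-category of \'etale motives. Let $\DAct(X,\Lambda)$ be the thick subcategory generated by the Tate twists of the motives of smooth $X$-schemes. For $\Lambda=\Z$ these subcategories form a formalism. The $\ell$-adic realization to $\Dbc(X,\Z_\ell)$, for $\ell$ invertible in $k$, is a morphism of formalisms (see \cite{Ay14} and \cite[\S6.2, \S7.2]{CD}). If $k\subset\CC$, so is the Betti realization to $\Dbc(X^{\mathrm{an}},\Z)$ (see \cite[Th\'eor\`eme 3.19]{Ay10} and \cite{RT2}). We use three further results, for which we refer to \cite{CD} and \cite{RT1}.
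\begin{itemize}
\item[\textbf{E1}] The functor $\DAct(-,\Z)$ is continuous: on finite-dimensional Noetherian schemes, it takes cofiltered limits with affine transition maps to colimits.
\item[\textbf{E2}] If $M\in\DAct(X,\Z)$, then $\map(M,N)\otimes\Q\simeq\map(M,N\otimes\Q)$ for all $N\in\DA(X,\Z)$, and $M\otimes\Q$ is compact in $\DA(X,\Q)$.
\item[\textbf{E3}] The characteristic exponent of $k$ is invertible in $\DA(X,\Z)$. For $n$ invertible in $k$, the category $\DA(X,\Z/n)$ is the derived category of \'etale sheaves of $\Z/n$-modules. If $n=\ell$ is prime, then $\DAct(X,\F_\ell)=\Dbc(X_{\text{\'et}},\F_\ell)$.
\end{itemize}

\begin{lemm}\label{lemm:scalars}
The functor $\DAct(X,\Z)\otimes\Lambda\to\DAct(X,\Lambda)$ is an equivalence.
\end{lemm}

\begin{proof}
We have to show that $\map(M,N)\otimes\Lambda\simeq\map(M,N\otimes\Lambda)$ for $M,N\in\DAct(X,\Z)$. Since $\Lambda$ has a resolution by two free abelian groups, it suffices that $\map(M,-)$ commute with direct sums of copies of $N$. This can be checked rationally and modulo each prime. Rationally it follows from \textbf{E2}. Modulo a prime it follows from \textbf{E3}, because $\mathrm{Ext}^i(K,-)$ commutes with direct sums of \'etale sheaves when $K$ is constructible.
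\end{proof}

Thus $\DAct(-,\Lambda)$ is a formalism, and the forgetful functor to $\Ind\DAct(-,\Z)$ is a morphism of formalisms.

The middle perverse $t$-structures on $\Dbc(X,\Z_\ell)$ and $\Dbc(X^{\mathrm{an}},\Z)$ satisfy \textbf{P1} and \textbf{P2}; see \cite[3.3, 4.0, 4.1.1, 4.1.2, 4.2.4]{BBD}. (For \textbf{P2} one can reduce to finite fields of coefficients. A complex lies in ${}^p\mathrm D^{\leq0}$ if and only if its reductions modulo primes do, and it lies in ${}^p\mathrm D^{\geq0}$ if its reductions do. Every perverse sheaf is an iterated extension of perverse $\F_\ell$-sheaves and of a torsion-free perverse sheaf, whose reductions are perverse.) Both properties pass to ind-completions and to products.

\begin{defi}\label{defi:MLambda}
We denote by $\sM(X,\Lambda)$ the category of perverse motives attached to the perverse realization
\[\DAct(X,\Lambda)\longrightarrow\Ind\DAct(X,\Z)\longrightarrow\prod_{\ell\neq\operatorname{char}k}\Ind\Dbc(X,\Z_\ell).\]
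If $k\subset\CC$, we may use $\Ind\Dbc(X^{\mathrm{an}},\Z)$ as the target instead.
\end{defi}

We shall see in Section~\ref{sec:six} that the two choices give the same category.

\begin{rema}\label{rema:betti}
For $k\subset\CC$ one also gets the same category from the usual Betti realization in sheaves of $\Lambda$-modules. Indeed, the realization of a given morphism involves a single Whitney stratification. On uniformly bounded complexes that are locally constant along its strata, the functors $i^*$ and $i^!$ of restriction to a stratum commute with filtered colimits. Taking the colimit is therefore an exact functor from ind-perverse sheaves for this stratification to perverse sheaves with arbitrary stalks. It is faithful, since a nonzero ind-object contains a nonzero perverse sheaf. So both homological functors kill the same morphisms.

In particular, $\sM(X,\Q)$ is the category of \cite{IM}. If $\Lambda$ is Noetherian, then $\sM(X,\Lambda)$ has a faithful exact functor to the Noetherian category of perverse sheaves of $\Lambda$-modules, and is itself Noetherian.
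\end{rema}

\subsection{Lifting of $t$-exact functors}

From now until the end of the proof of the main theorem, $k$ is perfect and $R:\cC\to\cD$ is a fixed perverse realization.

An \emph{operator} $\Phi$ from $X$ to $Y$ consists of functors $\Phi_\cC:\cC(X)\to\cC(Y)$ and $\Phi_\cD:\cD(X)\to\cD(Y)$ and an isomorphism $R\Phi_\cC\simeq\Phi_\cD R$. Operators can be composed. Those from $X$ to $Y$ form a stable $\infty$-category, namely the evident fiber product of functor categories. Since $R$ is a morphism of formalisms, $f^*$, $f_*$, $f_\sharp$ and, for an immersion, $f_!$ are operators. The corresponding units, counits and base change maps are morphisms of operators. We say that $\Phi$ is \emph{$t$-exact} if $\Phi_\cD$ is. An extension of two $t$-exact operators is $t$-exact.

For $c\in k$, let $j_c$ be the inclusion in $\A^1_Y$ of the complement of the section $c$, and put
\[J_c:=j_{c!}j_c^*,\qquad K_c:=j_{c*}j_c^*.\]

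\begin{lemm}\label{lemm:exact}
The following operators are $t$-exact:
\begin{enumerate}
\item $f_*$ and $f_!$, if $f$ is affine and is either \'etale or an immersion;
\item $p_*J_c$ and $p_\sharp K_c[-2]$, where $p:\A^1_Y\to Y$ is the projection.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1), \textbf{P2} gives exactness on one side. The other side follows from $f_*=f_!$ for a closed immersion, and by adjunction from \textbf{P1} for an \'etale morphism. An affine immersion is an affine open immersion followed by a closed immersion.

For (2), let $V\subset\mathbf P^1_Y$ be the complement of the section $c$. Consider the open immersions $u:\A^1_Y\to\mathbf P^1_Y$, $v:V\to\mathbf P^1_Y$ and $u':V\cap\A^1_Y\to V$, and the affine projection $p':V\to Y$. The canonical morphisms $v_!u'_*\to u_*j_{c!}$ and $u_!j_{c*}\to v_*u'_!$ are invertible, as one sees on the open cover $\{\A^1_Y,V\}$. Pushing forward to $Y$ gives
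\[p_*j_{c!}\simeq p'_!u'_*,\qquad p_!j_{c*}\simeq p'_*u'_!.\]
In each isomorphism, one side is right $t$-exact and the other is left $t$-exact, by (1) and \textbf{P2}. Finally $p_\sharp[-2]\simeq p_!(1)$.
\end{proof}

If $\Phi$ is $t$-exact, then \textbf{U1} provides an exact functor $\Phi^\sM:\sM(X)\to\sM(Y)$ with
\[\Phi^\sM h\simeq h\,\Phi_\cC,\qquad\rat\,\Phi^\sM\simeq\Phi_\cD\,\rat.\]
This lift and these isomorphisms are functorial in $\Phi$ and compatible with composition (see \cite[\S2.1--2.2]{IM}). A fiber sequence of $t$-exact operators lifts to a short exact sequence, as one checks after applying $\rat$.

One application will require a little more generality. A \emph{stable family} is a collection of full subcategories $\sA(X)\subset\sM(X)$, closed under subquotients and finite direct sums, and preserved by all the functors $\Phi^\sM$. We fix such a family; the main case is $\sA=\sM$. We set
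\[\HH(X):=\Db(\sA(X))\]
and let $\omega:\HH(X)\to\cD(X)$ be the conservative $t$-exact extension of $\rat$. The extension of $\Phi^\sM$ to derived categories satisfies $\omega\Phi^\sM\simeq\Phi_\cD\omega$. We often omit the superscript $\sM$.

\subsection{Adjunction and supports}

Let $i:Z\to X$ be a closed immersion. We denote by $\HH_Z(X)\subset\HH(X)$ the full subcategory of objects $B$ such that $\omega B$ vanishes on $X\setminus Z$. It is stable under truncation. Let $j_\alpha:U_\alpha\to X$ be finitely many affine open subschemes with union $X\setminus Z$. The $j_\alpha$ are affine morphisms, since $X$ is separated.

\begin{lemm}\label{lemm:supports}
\begin{enumerate}
\item If $g$ is affine and \'etale, the lifts of $g_!$ and $g_*$ are left and right adjoint to the lift of $g^*$, and their exchange morphisms with $\omega$ are invertible.
\item The inclusion of $\HH_Z(X)$ has a left adjoint $L_Z$, whose kernel is the kernel of $i^*\omega$. The fiber of $B\to L_ZB$ is an iterated extension of objects $j_{\alpha!}C$.
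\item If the $U_\alpha$ cover $X$, every $B\in\HH(X)$ is an iterated extension of objects $j_{\alpha!}C$, and also of objects $j_{\alpha*}C$. If $B$ is supported on a closed subset $W$, the objects $C$ can be taken supported on $W\cap U_\alpha$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Units and counits lift to $\sM$ together with the triangle identities, and adjunctions between exact functors pass to derived categories. On an object $h(M)$, the exchange morphisms are obtained by applying $\pH^0$ to those of $R$. They are therefore invertible on $\sM$, hence on $\HH$.

(2) Let $L_Z$ be the composite of the functors $\cof(j_{\alpha!}j_\alpha^*\to\Id)$. The fiber of $B\to L_ZB$ has the stated form. By (1), it is left orthogonal to $\HH_Z(X)$ and killed by $i^*\omega$. Applying $\omega$, we see that $L_ZB\in\HH_Z(X)$. So $L_Z$ is the left adjoint and $\omega L_ZB\simeq i_*i^*\omega B$.

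(3) The assertions about $j_{\alpha!}$ follow from this construction with $Z=\varnothing$. Those about $j_{\alpha*}$ are dual.
\end{proof}

\section{Resolutions of operators}\label{sec:res}

\subsection{The functor attached to a resolution}

\begin{defi}
A \emph{resolution} of an operator $\Phi$ is a sequence of operators $\cdots\to F^{a+1}\to F^a\to\cdots$, zero for $a\gg0$ and constant with value $\Phi$ for $a\ll0$, such that every operator $\Phi^a:=\cof(F^{a+1}\to F^a)[a]$ is $t$-exact.
\end{defi}

The connecting morphisms $\Phi^a\to\Phi^{a+1}$ lift to a bounded complex $\Phi^\bullet$ of exact functors $\sM(X)\to\sM(Y)$. Taking total complexes preserves quasi-isomorphisms, and so defines a functor
\[\res\Phi:\HH(X)\to\HH(Y).\]
It depends on the resolution, which we omit from the notation. A morphism of resolutions induces a natural transformation. We shall use two constructions.
\begin{itemize}
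\item[\textbf{R1}] If $\Psi$ is $t$-exact, then $\Psi\Phi$ and $\Phi\Psi$ inherit resolutions, with $\res{\Psi\Phi}\simeq\Psi^\sM\res\Phi$ and $\res{\Phi\Psi}\simeq\res\Phi\Psi^\sM$. After reindexing, $\Phi[n]$ inherits a resolution with $\res{\Phi[n]}\simeq\res\Phi[n]$.
\item[\textbf{R2}] Let $\Psi''$ be the cofiber of a morphism $\Psi\to\Psi'$ of $t$-exact operators. The operators $\cof(\Psi F^{a+1}\to\Psi'F^a)$ form a resolution of $\Psi''\Phi$, since the term of degree $a$ is an extension of $\Psi\Phi^{a+1}$ by $\Psi'\Phi^a$. This resolution is functorial in the resolution of $\Phi$ and in the arrow $\Psi\to\Psi'$. The extensions give a fiber sequence
\[\Psi'^\sM\res\Phi\longrightarrow\res{\Psi''\Phi}\longrightarrow\Psi^\sM\res\Phi[1].\]
\end{itemize}

\begin{lemm}\label{lemm:resolution}
Let $\Phi$ be an operator with a resolution.
\begin{enumerate}
\item For $B\in\sM(X)$, there are isomorphisms $\rat\,H^a(\Phi^\bullet B)\simeq\pH^a(\Phi_\cD\,\rat B)$, compatible with morphisms of resolutions.
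\item If $\Phi$ is $t$-exact, then $\res\Phi\simeq\Phi^\sM$. In particular, $\res\Phi=0$ if $\Phi=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The spectral sequence of the finite filtration of $\Phi_\cD\,\rat B$ has only one nonzero row, namely $\rat(\Phi^\bullet B)$. This proves (1).

Assume that $\Phi$ is $t$-exact. By (1), the cohomology of $\Phi^\bullet$ is concentrated in degree $0$, so $E:=H^0(\Phi^\bullet)$ is an exact functor. For $M\in\cC(X)$, the filtration of $\Phi_\cC M$ gives a spectral sequence in $\sM(Y)$,
\[E_2^{a,b}=H^a\bigl(\Phi^\bullet h(M[b])\bigr)\Longrightarrow h(\Phi_\cC M[a+b]),\]
which is functorial in $M$ and concentrated in the column $a=0$. Hence $Eh\simeq h\Phi_\cC$, and $E\simeq\Phi^\sM$ by \textbf{U1}. We conclude using the quasi-isomorphisms $\Phi^\bullet\leftarrow\tau_{\leq0}\Phi^\bullet\to E$ of complexes of additive functors.
\end{proof}

\begin{lemm}\label{lemm:localization}
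Let $\Phi$ be a $t$-exact operator from $X$ to $Y$ and $i:Z\to Y$ a closed immersion. If $i_*i^*\Phi[n]$ is $t$-exact for some $n$, then $L_Z\Phi^\sM[n]\simeq(i_*i^*\Phi[n])^\sM$.
\end{lemm}

\begin{proof}
The operator $i_*i^*$ is the composite of the operators $\cof(j_{\alpha!}j_\alpha^*\to\Id)$ attached to an affine open cover of $Y\setminus Z$. Repeated use of \textbf{R2} gives a resolution of $i_*i^*\Phi$ and a morphism $\Phi^\sM\to\res{i_*i^*\Phi}$ whose cofiber is killed by $L_Z$. The target of this morphism takes its values in $\HH_Z(Y)$, by Lemma~\ref{lemm:resolution}(1). Thus $L_Z\Phi^\sM\simeq\res{i_*i^*\Phi}$, and Lemma~\ref{lemm:resolution}(2) applies.
\end{proof}

\subsection{Application to closed immersions}

The next theorem generalizes \cite[Theorem 4.1]{IM}, whose proof uses vanishing cycles.

\begin{theo}\label{theo:support}
For every closed immersion $i:Z\to X$, the functor $i_*:\HH(Z)\to\HH_Z(X)$ is an equivalence.
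\end{theo}

\begin{proof}
In the first three steps we assume that $X=\A^n$.

\smallskip
\underline{Step 1:} Choose closed subsets $X=S_n\supset\dots\supset S_0\supset S_{-1}=\varnothing$ such that each reduced stratum $T_a:=S_a\setminus S_{a-1}$ is affine and smooth of pure dimension $a$ (or empty), and such that $T_a\cap Z$ is a union of connected components of $T_a$. Since $k$ is perfect, this is possible by descending induction. In each $a$-dimensional component of $S_a$, one takes a nonempty smooth affine open subset that meets no other component and is contained in $Z$ or disjoint from it.

Let $q:\A^n\times X\to X$ be the addition and let $i':=\mathrm{id}_{\A^n}\times i$. Let $u_a$ and $v_a$ be the immersions of $\A^n\times(X\setminus S_{a-1})$ and $\A^n\times T_a$ into $\A^n\times X$. The operators $F^a:=u_{a!}u_a^*q^*$ filter $q^*$, and
\[\cof(F^{a+1}\to F^a)[a]\simeq v_{a!}\,(qv_a)^*[a].\]
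The immersion $v_a$ is affine. The morphism $qv_a$ is isomorphic to the projection $X\times T_a\to X$, so it is smooth of relative dimension $a$. Hence $F^\bullet$ is a resolution of $q^*$. By base change, the same computation with the strata $T_a\cap Z$ shows that $i'^*F^\bullet$ is a resolution of $i'^*q^*$. The unit gives a morphism of resolutions
\begin{equation}\label{eq:unit}
F^\bullet\longrightarrow i'_*i'^*F^\bullet.
\end{equation}

\smallskip
\underline{Step 2:} For any variety $Y$, the zero section $s$ of $p:\A^1_Y\to Y$ satisfies
\[s^*\simeq p_*J_1s_*s^*\simeq\cof(p_*J_1J_0\to p_*J_1).\]
By Lemma~\ref{lemm:exact}, this presents $s^*$ as the cofiber of a morphism of $t$-exact operators. This morphism commutes with direct images by closed immersions $Y'\to Y$.

Apply \textbf{R2} with this presentation $n$ times, once for each coordinate of the first factor $\A^n$. The restriction of $q$ to $\{0\}\times X$ is the identity. So $F^\bullet$ yields a resolution of the identity operator of $X$, and $i'^*F^\bullet$ yields a resolution of $i^*$. By the commutation just noted, $i'_*i'^*F^\bullet$ yields the image of the latter resolution under $i_*$. Finally, \eqref{eq:unit} yields a morphism of resolutions lying over the unit $\Id\to i_*i^*$.

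\smallskip
\underline{Step 3:} By Lemma~\ref{lemm:resolution}(2), we have $\res{i^*}i_*\simeq\res{i^*i_*}\simeq\Id$, and we have a natural transformation
\[\Id\simeq\res{\Id}\longrightarrow i_*\res{i^*}.\]
By Lemma~\ref{lemm:resolution}(1), it is invertible on the objects of $\sA(X)$ supported on $Z$, hence on all of $\HH_Z(X)$. Thus $\res{i^*}$ is a quasi-inverse of $i_*$.

\smallskip
\underline{Step 4:} If $X$ is affine, embed it in $\A^n$. The equivalence $\HH(X)\simeq\HH_X(\A^n)$ takes $\HH_Z(X)$ onto $\HH_Z(\A^n)\simeq\HH(Z)$, which proves the theorem for $X$.

In general, cover $X$ by affine open subschemes $j_\alpha:U_\alpha\to X$. Let $j'_\alpha:Z\cap U_\alpha\to Z$ and $i_\alpha:Z\cap U_\alpha\to U_\alpha$ be the inclusions, so that $i_*j'_{\alpha*}\simeq j_{\alpha*}i_{\alpha*}$. By Lemma~\ref{lemm:supports}(3), it suffices to test the bijectivity of $\Hom(A,B)\to\Hom(i_*A,i_*B)$ for $B=j'_{\alpha*}C$. By adjunction, both groups are then unchanged by restriction to $U_\alpha$, and the affine case applies. So $i_*$ is fully faithful. Its image contains the objects $j_{\alpha*}C$ with $C$ supported on $Z\cap U_\alpha$, and these generate $\HH_Z(X)$ under extensions.
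\end{proof}

\section{Inverse images}\label{sec:inverse}

\subsection{Smooth morphisms between smooth varieties}\label{subsec:smooth}

For a smooth variety $P$, regard $\dim P$ as a locally constant function. By \textbf{P1}, the shifted hearts $\cD(P)^\heartsuit[-\dim P]$ are preserved by smooth inverse images. By \textbf{U1}, the categories $\sA(P)[-\dim P]$ then form a diagram of abelian categories and exact functors, which maps to the diagram of shifted hearts. By \S\ref{subsec:derived}, $P\mapsto\HH(P)$ becomes a functor on the category of smooth varieties and smooth morphisms, and $\omega$ becomes a natural transformation. If $g$ has relative dimension $d$, the transition functor is $g^*=(g^*[d])^\sM[-d]$.

\begin{prop}\label{prop:smooth}
Let $g:P\to Q$ be a smooth morphism of smooth varieties. The functor $g^*:\HH(Q)\to\HH(P)$ has a right adjoint $g_*$ and a left adjoint $g_\sharp$, and their exchange morphisms with $\omega$ are invertible. For the projection $p:\A^1_Q\to Q$ with zero section $s$, the functor $p_\sharp s_*[-2]$ is the lift of the Tate twist.
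\end{prop}

\begin{proof}
\underline{Step 1:} We construct the right adjoint for $g=p$. Put $J:=J_0\oplus J_1$ and $J':=J_0J_1$. The complements of the sections $0$ and $1$ cover $\A^1_Q$, so there is a fiber sequence $J'\to J\to\Id$. If $\Phi J'$ and $\Phi J$ are $t$-exact, they are therefore the terms of degrees $-1$ and $0$ of a resolution of $\Phi$.

This applies to $\Id$, to $p_*$ by Lemma~\ref{lemm:exact}, and to $p^*[1]p_*$. It also applies to the cofiber $G$ of the counit $p^*p_*\to\Id$, because of the fiber sequence $\Id\to G\to p^*[1]p_*$. Set $\Pi:=\res{p_*}$. The last sequence lifts to a short exact sequence of complexes of exact functors. Since $\res\Id\simeq\Id$, we obtain a fiber sequence
\begin{equation}\label{eq:counit}
p^*\Pi\xrightarrow{\ \varepsilon\ }\Id\longrightarrow\res G.
\end{equation}

By homotopy invariance, the operators satisfy $p_*p^*\simeq\Id$, $Gp^*=0$ and $p_*G=0$. By \textbf{R1} and Lemma~\ref{lemm:resolution}(2), we get
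\[\Pi p^*\simeq\Id,\qquad\res Gp^*=0,\qquad\Pi\,(GJ)^\sM=\Pi\,(GJ')^\sM=0.\]
The last equalities give $\Pi\res G=0$. Hence $\varepsilon p^*$ and $\Pi\varepsilon$ are invertible. Consider the maps
\[\Hom(A,\Pi B)\xrightarrow{\ \varepsilon_B\circ p^*(-)\ }\Hom(p^*A,B)\xrightarrow{\ \Pi\ }\Hom(\Pi p^*A,\Pi B).\]
Their composite is bijective, since $\Pi p^*$ is an equivalence and $\Pi\varepsilon$ is invertible. The second map is injective, since $v\circ\varepsilon_{p^*A}=\varepsilon_B\circ p^*\Pi v$ for every $v:p^*A\to B$. So the first map is bijective, and $\Pi$ is right adjoint to $p^*$. The unit is invertible, because $\varepsilon p^*$ is invertible and $p^*$ is conservative.

The exchange morphism $\omega\Pi\to p_*\omega$ is invertible on the objects $p^*A$, as the units of both adjunctions are invertible. On the objects $(GJ)^\sM B$ and $(GJ')^\sM B$, its source and its target vanish. By \eqref{eq:counit} it is invertible on all objects.

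\smallskip
\underline{Step 2:} The left adjoint for $g=p$ is obtained by reversing arrows. The fiber sequence $\Id\to K_0\oplus K_1\to K_0K_1$ and Lemma~\ref{lemm:exact} give resolutions in degrees $0$ and $1$ of $p_\sharp[-2]$ and of the three terms of the fiber sequence
\[p^*p_\sharp[-1]\longrightarrow G'\longrightarrow\Id,\]
where $G'$ is the fiber of the unit. We have $p_\sharp p^*\simeq\Id$, $G'p^*=0$ and $p_\sharp G'=0$. As in Step 1, $\res{p_\sharp}$ is left adjoint to $p^*$ and commutes with $\omega$. Moreover $\res{p_\sharp}s_*[-2]\simeq\res{p_\sharp s_*[-2]}$, which is the lift of the Tate twist by Lemma~\ref{lemm:resolution}(2).

\smallskip
\underline{Step 3:} Let $g$ be arbitrary. Consider the objects $B\in\HH(P)$ for which $\map(g^*(-),B)$ is representable and the resulting exchange morphism is invertible. They form a stable subcategory.

Cover $P$ by affine open subschemes $j:V\to P$ such that $gj$ is an \'etale morphism $V\to\A^d_Q$, necessarily affine, followed by the projection. Exchange morphisms are compatible with composition. So Step 1 and Lemma~\ref{lemm:supports}(1) give the assertion for $gj$ and for $j$. It follows that our subcategory contains every $j_*C$, with $g_*j_*C=(gj)_*C$. By Lemma~\ref{lemm:supports}(3) it is all of $\HH(P)$. The argument for $g_\sharp$ is dual.
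\end{proof}

\subsection{Arbitrary morphisms}\label{subsec:arbitrary}

Let $\cJ$ be the category whose objects are the closed immersions $e_X:X\to P$ of a variety into a smooth variety. A morphism $(f,g):(X,P)\to(Y,Q)$ is a commutative square in which $g:P\to Q$ is smooth.

\begin{lemm}\label{lemm:J}
The forgetful functor exhibits the category of varieties as the $\infty$-categorical localization of $\cJ$ at the morphisms $(f,g)$ with $f$ invertible.
\end{lemm}

\begin{proof}
By Hinich's criterion \cite[1.3.6]{Hi}, it suffices to show that, for every chain $X_0\to\dots\to X_n$, the category of its lifts to $\cJ$ is weakly contractible. Choose closed immersions $X_a\to Q_a$ with $Q_a$ smooth. The varieties $P_a:=Q_a\times\dots\times Q_n$, with the projections, form a lift $P_\bullet$. The endofunctor $P'_\bullet\mapsto P'_\bullet\times P_\bullet$ of the category of lifts maps both to the identity and to a constant functor. This proves contractibility.
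\end{proof}

The functors $e_X^*\omega:\HH(P)\to\cD(X)$ form a natural transformation on $\cJ^{\mathrm{op}}$. Passing to Verdier quotients, we get a functor
\[(X,P)\longmapsto\HH(X,P):=\HH(P)/\operatorname{Ker}(e_X^*\omega)\]
and a natural transformation $\HH(X,P)\to\cD(X)$. By Theorem~\ref{theo:support} and Lemma~\ref{lemm:supports}(2), we have equivalences
\[\HH(X)\xrightarrow{\ e_{X*}\ }\HH_X(P)\longrightarrow\HH(X,P),\]
under which the functor to $\cD(X)$ becomes $\omega$. The transition functor $f^*:\HH(Y)\to\HH(X)$ attached to $(f,g)$ is determined by
\begin{equation}\label{eq:pullback}
e_{X*}f^*\simeq L_X\,g^*e_{Y*}.
\end{equation}

\begin{prop}\label{prop:pullback}
These data descend to a functor $X\mapsto\HH(X)$, $f\mapsto f^*$, on the category of varieties, and to a natural transformation $\omega:\HH\to\cD$. They extend those of \S\ref{subsec:smooth}. If the operator $f^*[d]$ is $t$-exact, then the functor $f^*[d]$ on $\HH$ is isomorphic to its lift.
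\end{prop}

\begin{proof}
Suppose that the operator $f^*[d]$ is $t$-exact. Working on each connected component of $P$, we may assume that $g$ has constant relative dimension. As operators, $e_{X*}e_X^*g^*e_{Y*}\simeq e_{X*}f^*$. Lemma~\ref{lemm:localization} therefore gives $L_Xg^*e_{Y*}[d]\simeq e_{X*}(f^*[d])^\sM$. By \eqref{eq:pullback}, the transition functor satisfies $f^*[d]\simeq(f^*[d])^\sM$.

In particular, the transition functor is an equivalence when $f$ is invertible, and Lemma~\ref{lemm:J} applies. Taking $f=\mathrm{id}$ also shows that the identification of the value at $X$ with $\Db(\sA(X))$ is independent of the embedding, up to isomorphism. The objects $(P,P)$ of $\cJ$ give the compatibility with \S\ref{subsec:smooth}.
\end{proof}

\section{Main theorem}

\subsection{Statement of the theorem}

\begin{theo}\label{theo:main}
Let $k$ be a perfect field and $R:\cC\to\cD$ a perverse realization. The functor $X\mapsto\Db(\sM(X))$ of Proposition~\ref{prop:pullback} is a formalism, and $\omega$ is a conservative morphism of formalisms. In particular, the categories $\Db(\sM(X))$ have the operations $f^*,f_*,f_!,f^!$, and $\omega$ commutes with them. The inverse image by a smooth morphism and the direct image by a closed immersion are those given by the universal property.

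The same holds for $X\mapsto\Db(\sA(X))$, for every stable family $\sA$.
\end{theo}

\begin{coro}\label{coro:main}
For every field $k$ and every commutative ring $\Lambda$, the categories $\Db(\sM(X,\Lambda))$ form a stable homotopical $2$-functor, which lifts to $\infty$-categories. Its $\ell$-adic realizations, and its Betti realization if $k\subset\CC$, commute with the four operations.
\end{coro}

\begin{proof}
If $k$ is perfect, apply the theorem to the realizations of Definition~\ref{defi:MLambda}. In general, base change to the perfect closure of $k$ changes neither the $\ell$-adic categories nor $\DAct$ (by \cite[6.3.16]{CD}, \textbf{E1} and Lemma~\ref{lemm:scalars}). It therefore does not change $\sM(X,\Lambda)$, and we restrict the formalism along this base change.
\end{proof}

\subsection{Proof of the main theorem}

We treat an arbitrary stable family.

\smallskip
\underline{Step 1: right adjoints.} Lift $f:X\to Y$ to a morphism $(f,g):(X,P)\to(Y,Q)$ of $\cJ$. Applying $\omega$, we see that $g_*$ takes $\HH_X(P)$ into $\HH_Y(Q)$. Its restriction is right adjoint to $L_Xg^*$. So $f^*$ has a right adjoint $f_*$. For a closed immersion we can take $g=\mathrm{id}$; then $f_*$ is the inclusion $\HH_X(P)\subset\HH_Y(P)$, that is, the lift $f_*^\sM$.

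The exchange morphism for $e_X$ is the unit $\omega B\to e_{X*}e_X^*\omega B$ with $B\in\HH_X(P)$, which is invertible. The same holds for $e_Y$. By Proposition~\ref{prop:smooth}, the exchange morphism for $ge_X=e_Yf$ is invertible. As $e_{Y*}$ is conservative on $\cD(Y)$, the exchange morphism $\omega f_*\to f_*\omega$ is invertible.

\smallskip
\underline{Step 2: left adjoints.} Let $f$ be smooth. Assume first that it has a lift $(f,g)$ with $X=g^{-1}(Y)$. Then $g^*$ and $g_\sharp$ respect the subcategories of objects supported on $X$ and on $Y$. This holds in $\cD$ by base change, hence also in $\HH$. The square formed by $f^*$ and $\omega$ is the restriction to these subcategories of the square formed by $g^*$ and $\omega$. So $g_\sharp$ restricts to a left adjoint $f_\sharp$ whose exchange morphism is invertible.

Open immersions have such lifts. For a general smooth $f$, by \cite[18.1.1]{EGA}, $X$ is covered by affine open subschemes $j:V\to X$ such that $fj$ has such a lift. The objects $j_\sharp C$ generate $\HH(X)$ by Lemma~\ref{lemm:supports}(3). We conclude as in Step 3 of the proof of Proposition~\ref{prop:smooth}.

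\smallskip
\underline{Step 3: the axioms.} The functors $\omega$ are conservative and commute with $f^*$, $f_*$ and $f_\sharp$. Axioms (1) to (5) for $\HH$ therefore follow from the same axioms for $\cD$.

For (6), embed $X$ in a smooth variety $P$. The projection $\A^1_X\to X$ is the base change of $\A^1_P\to P$. By Steps 1 and 2, the functor $p_\sharp s_*[-2]$ for $X$ is the restriction to $\HH_X(P)$ of the same functor for $P$. By Proposition~\ref{prop:smooth}, it is the lift of the Tate twist. This lift is an equivalence, because the inverse of the Tate twist is also a $t$-exact operator. This completes the proof of Theorem~\ref{theo:main}.\qed

\begin{rema}\label{rema:target}
The construction of $\HH$ depends only on $\cC$ and on the morphisms killed by $\pH^0\circ R$. In particular, composing $R$ with a $t$-exact morphism of formalisms that is faithful on hearts changes neither $\sM$ nor $\HH$.
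\end{rema}

\subsection{Reduction to generic points}

For a formalism $\cE$ and an integral variety $X$ with generic point $\eta$, put $\cE(\eta):=\colim_U\cE(U)$, where $U$ runs over the nonempty open subsets of $X$. We define $\sA(\eta)$ in the same way. Since $\Db$ commutes with filtered colimits, $\HH(\eta)=\Db(\sA(\eta))$. The following d\'evissage goes back to Beilinson \cite{Be}; see also \cite{JT}.

\begin{prop}\label{prop:generic}
A morphism of formalisms $T:\cE\to\cE'$ is an equivalence if $\cE(\eta)\to\cE'(\eta)$ is an equivalence for the generic point of every integral variety.
\end{prop}

\begin{proof}
By Noetherian induction, we may assume that $X$ is reduced and nonempty and that $T$ is an equivalence on its proper closed subschemes. Fix a generic point $\eta$ of $X$. Let $j:U\to X$ be an integral open neighborhood of $\eta$, with closed complement $i$. For $A,B\in\cE(X)$ we have a fiber sequence
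\[\map(i^*A,i^!B)\to\map(A,B)\to\map(j^*A,j^*B),\]
and $T$ is an equivalence on the first term. So the cofiber of $\map(A,B)\to\map(TA,TB)$ is unchanged by restriction to $U$. It vanishes in the colimit over $U$, hence $T$ is fully faithful. For $B'\in\cE'(X)$ and $U$ small enough, both $j_!j^*B'$ and $i_*i^*B'$ lie in the essential image, and so does $B'$.
\end{proof}

\section{Integral coefficients and the six operations}\label{sec:six}

In this section, $k$ has characteristic zero.

\subsection{Comparison with geometric Nori motives}

We write $\DN(X)$ for the category $\mathrm{DN}_{\mathrm{gm}}(X,\Z)$ of Ruimy and Tubach. We use the following results of \cite{RT2}.
\begin{itemize}
\item[\textbf{N1}] The categories $\DN(X)$ have the six operations, and there is a realization $\rho:\DAct(-,\Z)\to\DN$ that commutes with them. The functor $\DN$ is defined on finite-dimensional Noetherian $\Q$-schemes and is continuous. Its objects are generically dualizable.
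\item[\textbf{N2}] For a subfield $K$ of $\CC$, one has $\DN(K)\simeq\Db(\HM(K,\Z))$, where $\HM(K,\Z)$ is Nori's abelian category, and $\rho$ is the realization of \cite{CG}. Field extensions induce $t$-exact functors.
\item[\textbf{N3}] For a variety $X$, the category $\DN(X)$ has a perverse $t$-structure, which at generic points is the standard one shifted by the dimension. The $\ell$-adic realizations, and the Betti realization if $k\subset\CC$, factor through $\rho$ by $t$-exact functors that commute with the operations. The $\ell$-adic functors are jointly conservative, and the Betti functor is conservative.
\end{itemize}
By \textbf{N3} and Remark~\ref{rema:target}, $\rho$ is a perverse realization whose category of perverse motives is $\sM(X,\Z)$, for either choice in Definition~\ref{defi:MLambda}. We call an object \emph{torsion-free} if every nonzero integer acts on it by a monomorphism.

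\begin{theo}\label{theo:integral}
Let $X$ be a variety over a field of characteristic zero.
\begin{enumerate}
\item The functor $\omega:\Db(\sM(X,\Z))\to\DN(X)$ is an equivalence, compatible with the four operations. In particular, $\sM(X,\Z)$ is the perverse heart of $\DN(X)$, the category $\DN(X)$ is the derived category of this heart, and the categories $\Db(\sM(X,\Z))$ have the six operations.
\item Every object of $\sM(X,\Z)$ is a quotient of a torsion-free object.
\end{enumerate}
\end{theo}

We begin with the case of a field, which is known (see \cite[Corollary 10.1.7]{HMS} and the introduction of \cite{RT2}). For completeness we deduce it from the rational case.

\begin{lemm}\label{lemm:field}
Let $K\subset\CC$ and $H:=H^0\circ\rho:\DAct(K,\Z)\to\HM(K,\Z)$. Every object of $\HM(K,\Z)$ is a subquotient of a torsion-free object $H(M)$. Every subobject of an object $H(M)$ is the image of $H(u)$ for some $u:M'\to M$.
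\end{lemm}

\begin{proof}
Every Nori motive is a subquotient of a sum of twists of cohomology groups of good pairs \cite[\S7.1, \S9.2]{HMS}. This is the first assertion.

Let $H=r\circ h$ be the universal factorization and let $S\subset H(M)$. By \textbf{U2}, it suffices to show that $S$ comes from a subobject of $h(M)$. With rational coefficients this holds by \cite[Proposition 2.11]{IM}. By \textbf{U2} and Lemma~\ref{lemm:scalars}, there is thus a morphism $u$ of $\DAct(K,\Z)$ such that the image of $H(u)$ agrees with $S$ rationally. Saturating the image of $h(u)$, we get $S'\subset h(M)$ with torsion-free quotient such that $S\subset r(S')$ has finite index $m$. Then $S$ is the preimage in $r(S')$ of its image $\overline S$ in $H(M/m)$. It remains to show that $\overline S$ comes from a subobject of $h(M/m)$.

By \textbf{E3}, $M/m$ is a bounded complex of Galois modules with finite cohomology, and $\overline S$ is a Galois submodule of its $H^0$. Each $x\in\overline S$ is represented by a morphism $\Z\to(M/m)_L$ over some finite extension $L/K$. This amounts to a morphism from the motive of $\Spec L$ to $M/m$, whose image on $H^0$ is the Galois submodule generated by $x$. We take the sum of these finitely many images.
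\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:integral}]
Let $\eta=\Spec K$ be the generic point of an integral variety. The field $K$ is the union of its finitely generated subfields, and these embed in $\CC$. By continuity and \textbf{N2}, $\DN(\eta)$ is the derived category of its heart, and both assertions of Lemma~\ref{lemm:field} hold for this heart. By Lemma~\ref{lemm:recognition}, the faithful exact functor from $\sM(\eta)$ to the perverse heart of $\DN(\eta)$ is an equivalence. So $\omega$ is an equivalence at generic points. It is a morphism of formalisms by Theorem~\ref{theo:main}, and (1) follows from Proposition~\ref{prop:generic}.

For (2), let $\sA(X)\subset\sM(X,\Z)$ consist of the quotients of torsion-free objects. It is closed under subquotients and finite direct sums, and it is preserved by exact functors. It is therefore a stable family.

By the first part of the proof, every object of $\sM(\eta)$ is a quotient of a torsion-free object $B$. Spread $B$ out to a smooth open subset on which it is dualizable. All its $\ell$-adic realizations are lisse there, so it is torsion-free there. Hence $\sA(\eta)=\sM(\eta)$. Theorem~\ref{theo:main} and Proposition~\ref{prop:generic}, applied to $\sA$, show that $\Db(\sA(X))\to\DN(X)$ is a $t$-exact equivalence. Thus $\sA(X)=\sM(X,\Z)$.
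\end{proof}

\begin{rema}
The theorem holds for every separated $k$-scheme $X$ of finite type, quasi-projective or not. Indeed, the definition of $\sM(X,\Z)$ and Lemma~\ref{lemm:supports} make sense for $X$. Assertion (1) then follows from the affine case as in Step 4 of the proof of Theorem~\ref{theo:support}. For (2), use the epimorphism $\bigoplus j_{\alpha!}j_\alpha^*B\to B$ attached to an affine open cover.
\end{rema}

\subsection{Noetherian coefficients}

From now on, $k\subset\CC$ and $\Lambda$ is Noetherian. Put
\[\cE(X):=\Mod_\Lambda(\Ind\DN(X)).\]
The heart $\sB(X)$ of its perverse $t$-structure is the category of $\Lambda$-modules in $\Ind\sM(X,\Z)$. By Lemma~\ref{lemm:scalars}, $\rho$ induces a perverse realization $\DAct(-,\Lambda)\to\DN\otimes\Lambda\subset\cE$. Since $\sM(X,\Z)$ is Noetherian, the Betti realization and the family of $\ell$-adic realizations remain faithful on $\sB(X)$. By Remark~\ref{rema:target}, the associated category of perverse motives is $\sM(X,\Lambda)$, for either choice in Definition~\ref{defi:MLambda}. Theorem~\ref{theo:main} gives a morphism of formalisms
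\[\omega:\Db(\sM(-,\Lambda))\longrightarrow\cE.\]

\begin{theo}\label{theo:six}
Let $k\subset\CC$ and let $\Lambda$ be a commutative Noetherian ring.
\begin{enumerate}
\item $\sM(X,\Lambda)$ is the category of Noetherian objects of $\sB(X)$.
\item The functor $\omega$ is fully faithful and its image contains $\DN(X)\otimes\Lambda$. In particular, there is a realization $\DAct(X,\Lambda)\to\Db(\sM(X,\Lambda))$ that commutes with the four operations.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\Lambda$ is regular;
\item $\DN(X)\otimes\Lambda=\Db(\sM(X,\Lambda))$ for every $X$;
\item the four operations on $\Db(\sM(-,\Lambda))$ extend to six operations compatible with the Betti realization in sheaves of $\Lambda$-modules.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{lemm}\label{lemm:torsion}
For every $M\in\DAct(X,\Z)$ there is a morphism $M'\to M$ such that $h(M')\to h(M)$ is invertible and $h(M'[1])$ is torsion-free.
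\end{lemm}

\begin{proof}
Let $n\geq1$ kill the torsion of $h(M[1])$. By \textbf{E3}, we may regard $M/n$ as a bounded constructible complex of \'etale sheaves and form its perverse truncation $N:={}^p\tau_{\geq1}(M/n)$. This is an iterated extension of objects of the categories $\Dbc(X_{\text{\'et}},\F_\ell)=\DAct(X,\F_\ell)$, so it belongs to $\DAct(X,\Z)$. Let $M'$ be the fiber of $M\to N$. Then $h(M')=h(M)$, and $h(M'[1])$ is the image of $n$ on $h(M[1])$, which is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:six}]
We write $H$ for the degree zero cohomology functor of $\cE(X)$ and for its composite with the realization. If $A\in\sM(X,\Z)$ is torsion-free, then $A\otimes V$ lies in the heart for every $\Lambda$-module $V$.

\smallskip
\underline{Step 1: proof of (1).} Let $N\in\DAct(X,\Lambda)$ and let $S\subset H(N)$ be a subobject in $\sB(X)$. It is the filtered union of the $\Lambda$-submodules $\Lambda S_0$ generated by its subobjects $S_0\in\sM(X,\Z)$. Write $N=\colim N_\alpha$ in $\Ind\DAct(X,\Z)$. The inclusion $S_0\to H(N)$ factors through some $h(N_\alpha)$. By \textbf{U2}, there are $M\in\DAct(X,\Z)$ and $M\to N$ such that $h(M)\to H(N)$ has image $S_0$. By Lemma~\ref{lemm:torsion}, we may assume that $h(M[1])$ is torsion-free. Then $H(M\otimes\Lambda)=H(h(M)\otimes\Lambda)$, so the image of $H(M\otimes\Lambda)\to H(N)$ is $\Lambda S_0$.

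Thus each $\Lambda S_0$ comes from a subobject of $h(N)\in\sM(X,\Lambda)$. This object is Noetherian by Remark~\ref{rema:betti}, so $S=\Lambda S_0$ for some $S_0$. By Lemma~\ref{lemm:recognition}, $\sM(X,\Lambda)$ is a full subcategory of $\sB(X)$ that is closed under subquotients, and its objects are Noetherian in $\sB(X)$. By Lemma~\ref{lemm:torsion} again, it contains the objects $H(A\otimes\Lambda)$ with $A\in\sM(X,\Z)$. These generate $\sB(X)$, which proves (1).

\smallskip
\underline{Step 2: proof of (2).} Let $c:B\to B'[n]$ be a morphism of $\cE(X)$, with $B,B'\in\sM(X,\Lambda)$ and $n\geq1$. By Theorem~\ref{theo:integral}(2), there is an epimorphism $A\otimes\Lambda\to B$ with $A$ torsion-free. Its composite with $c$ corresponds to a morphism $A\to B'[n]$ in $\Ind\DN(X)$, which factors through $B'_0[n]$ for some $B'_0\in\sM(X,\Z)$. By Theorem~\ref{theo:integral}, the morphism $A\to B'_0[n]$ is killed by an epimorphism $A'\to A$, and we may take $A'$ torsion-free. The epimorphism $A'\otimes\Lambda\to B$ kills $c$.

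By \S\ref{subsec:derived}, $\omega$ is fully faithful. Its image consists of the bounded objects with Noetherian cohomology. This subcategory is thick and contains $A\otimes\Lambda$ for every torsion-free $A$. It therefore contains $\cT:=\DN(X)\otimes\Lambda$.

\smallskip
\underline{Step 3: (a) implies (b).} Suppose first that $\Lambda=\F_\ell$. By \textbf{E3}, the category $\DAct(X,\F_\ell)$ itself has a perverse $t$-structure. The functor $h$ factors through its heart and is exact there. By \textbf{U2}, every object of $\sM(X,\F_\ell)$ is thus of the form $h(N)$ with $N$ perverse. Such an object is the realization of $N$, so it lies in $\cT$.

Now let $\Lambda$ be any regular ring. Finitely generated $\Lambda$-modules are perfect. Hence, for every ideal $\mathfrak p$, restriction of scalars takes $\DN(X)\otimes\Lambda/\mathfrak p$ into $\cT$. Suppose that some $B\in\sM(X,\Lambda)$ is not in $\cT$, and choose $B$ such that its annihilator $\mathfrak p$ is maximal. For $a\notin\mathfrak p$, the kernel and the cokernel of $a$ on $B$ belong to $\cT$. So $a$ acts invertibly on the nonzero image of $B$ in the Verdier quotient by $\cT$. It follows that $\mathfrak p$ is prime. Let $\kappa$ be its residue field and $F$ the prime field of $\kappa$.

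The object $B$ is a quotient of some $C=H(A\otimes\Lambda/\mathfrak p)$ with $A\in\sM(X,\Z)$. We may take $A$ torsion-free if $F=\Q$, and killed by $\ell$ if $F=\F_\ell$. Put $A_F:=A\otimes\Q$ in the first case and $A_F:=A$ in the second. By the Betti realization, $A_F$ has finite length among $F$-modules in $\Ind\sM(X,\Z)$, and its endomorphism algebra $D$ has finite dimension over $F$. A composition series of $A_F$ induces filtrations on $A$ and on $B$. Some graded piece of $B$ is not in $\cT$, and its annihilator is still $\mathfrak p$. We may therefore assume that $A_F$ is simple.

We claim that $C\in\cT$. If $F=\Q$, then $C=A\otimes\Lambda/\mathfrak p$. If $F=\F_\ell$, then $C=A\otimes_{\F_\ell}\Lambda/\mathfrak p$, and $A$ belongs to $\DN(X)\otimes\F_\ell$ by (1) and the case treated first. In both cases $C\in\DN(X)\otimes\Lambda/\mathfrak p$, which proves the claim.

The localization $C_{\mathfrak p}$ is $A_F\otimes_F\kappa$. Its subobjects as a $\kappa$-module correspond to the right ideals of $D\otimes_F\kappa$. This algebra is semisimple, because $D$ is a division algebra and $F$ is perfect. Hence $C_{\mathfrak p}\to B_{\mathfrak p}$ has a section. Since $B$ is Noetherian and $\sB(X)$ is locally Noetherian, we can clear denominators. We get a morphism $B\to C$ whose composite with $C\to B$ is multiplication by some $a\notin\mathfrak p$. In the Verdier quotient by $\cT$, this composite is both invertible and zero. So $B\in\cT$, a contradiction.

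\smallskip
\underline{Step 4: end of the proof.} The tensor product of $\DN$ extends to $\DN\otimes\Lambda$. In $\cE(X)$, the internal Hom from $A\otimes\Lambda$ to $B\otimes\Lambda$ is $\underline{\Hom}(A,B)\otimes\Lambda$, so $\DN(X)\otimes\Lambda$ is stable under internal Hom. The projection formulas and the compatibility with the Betti realization can be checked on these generators, where they follow from the case $\Lambda=\Z$. Thus (b) implies (c).

Finally, assume (c), and let $\mathfrak m$ be a maximal ideal of $\Lambda$. The module $\Lambda/\mathfrak m$ is the Betti realization of an object of $\sM(\Spec k,\Lambda)$. Hence the derived tensor product $\Lambda/\mathfrak m\otimes_\Lambda\Lambda/\mathfrak m$ is bounded, and $\Lambda_{\mathfrak m}$ is regular by Serre's criterion. This proves (a).
\end{proof}

\end{document}
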